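\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MB}{M_{\rm BH}}
\newcommand{\MD}{M_{\rm DM}}
\newcommand{\C}{{\cal C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\Aout}{A_{\rm out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Redshift Law and Critical Compactness for the Quasi-Normal Modes\\ of the Schwarzschild-Hernquist Black Hole}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We determine when the axial quasi-normal modes (QNMs) of a black hole in a Hernquist halo are redshifted Schwarzschild modes. For every halo compactness $0<\C<2$ we find an explicit critical angle $\theta_*(\C)$ which decides the question as the mass ratio $\epsilon=\MB/\MD$ tends to zero. We prove that a Schwarzschild mode with $|\arg\omega|<\theta_*$ survives, redshifted by the horizon lapse, and we obtain its first correction in $\epsilon$ to all orders in $\C$. We also prove that when $\theta_*<|\arg\omega|<\pi/2$ there is no QNM near the redshifted frequency. A new sequence of closely spaced modes appears along the critical direction instead. The redshift law holds for all oscillating modes precisely when $\C\le\C_0\approx0.68$. For $\ell=2$ it fails for the first overtone above $\C\approx1.23$ and for the fundamental mode above $\C\approx1.53$.

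\section{Introduction}

Horizon-scale images and gravitational-wave ringdowns now test the geometry of black holes (BHs) directly. The shadow records the capture of light, and the quasi-normal modes (QNMs) record how the BH relaxes. Since massive BHs sit inside galaxies, we need to know how both signals respond to a surrounding halo.

The standard relativistic model is the Einstein cluster with a Hernquist-type profile found in \cite{Cardoso}. Its shadow was studied in \cite{Xavier,Myung}. Its axial QNMs were found to be Schwarzschild frequencies multiplied by $1-\C$, where $\C$ is the compactness of the halo \cite{Cardoso,Konoplya,Pezzella,Chakraborty}. Feng and Zhang \cite{FengZhang} improved this factor to $1-\C+\C^2/6$ by an eikonal expansion, and found it numerically accurate for $\C\le0.3$. More recently, Destounis and Pezzella \cite{Rainbow} showed numerically, for $\C\le0.1$, that the exact horizon lapse accounts for most of the shift and leaves a small mode-dependent residual. The exact lapse plays the same role for halos with an inner edge \cite{Daghigh,FengWang,Toshmatov}.

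These results suggest that every mode is simply redshifted once the BH is much smaller than the halo. However, a QNM grows exponentially with distance, and weak structures far from a BH can rearrange its spectrum \cite{Nollert,Barausse,Cheung,Kastha,Ianniccari}. The limit of a small BH moves the halo to a great distance in units of $\MB$, so an expansion near the light ring cannot settle the matter.

In this work we prove the redshift law and find its domain of validity, which is smaller than the picture above suggests. In the limit of small mass ratio, a Schwarzschild mode survives if
\be
\frac{\re\omega}{|\im\omega|}>\frac{\Phi(\C)}{2\pi},\label{criterion}
\ee
and it is absent from the spectrum if the inequality is reversed. Here $\Phi$ is the increasing function \eqref{Phi}. To our knowledge this threshold and the modes which appear at it have not been found before, and the redshift law itself has not been proved for this spacetime.

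In section \ref{bh} we write the solution in variables adapted to the halo, and in section \ref{shadow} we record its shadow radius. Section \ref{qnms} contains the analysis of the wave equation. The results are collected and compared with published data in section \ref{results}, and discussed in section \ref{discussion}. Two geometric facts are proved in the appendices.

\section{Schwarzschild-Hernquist black hole}\label{bh}

The solution of \cite{Cardoso} is
\be
ds^2=-f\,dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2,\qquad
m=\MB+\MD\frac{(r-r_h)^2}{(r+a_0)^2},\qquad \frac{f'}{f}=\frac{2m}{r(r-2m)},
\ee
with $r_h=2\MB$ and $f(\infty)=1$. As in \cite{FengZhang}, we set $\C=\MD/a_0$ and $\epsilon=\MB/\MD$. The formulas are simplest in terms of
\be
y=\frac{r-r_h}{a_0+r_h},\qquad c=\frac{\MD}{a_0+r_h}=\frac{\C}{1+2\epsilon\C},\qquad h=\frac{r_h}{a_0+r_h}=2\epsilon c .
\ee
Thus $\epsilon\to0$ at fixed $\C$ means $h\to0$ and $c\to\C$. With $q=(1+y)^2-2cy$ we have
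\be
1-\frac{2m}{r}=\frac{y}{y+h}\,\frac{q}{(1+y)^2},\qquad
f=\frac{y}{y+h}\,e^{-2\Gamma}E,\qquad E(y)=\exp\int_0^y\frac{2c\,dy}{q},
\ee
where $e^{2\Gamma}=E(\infty)$. The exterior is regular for $0<c<2$, which we assume throughout. Define
\be
c=1-\cos\alpha\quad(0<\alpha<\pi),\qquad \beta=\tan\frac\alpha2=\sqrt{\frac{c}{2-c}},\qquad \gamma=\frac{\pi-\alpha}{2}.
\ee
The substitution
\be
y=\frac{\sin\tau}{\sin(\alpha-\tau)},\qquad 0\le\tau<\alpha,\label{tau}
\ee
gives $\sqrt q=\sin\alpha/\sin(\alpha-\tau)$ and $E=e^{2\beta\tau}$. Hence $\Gamma=\alpha\beta$, and the horizon lapse factor is
\be
e^{-\Gamma}=\exp\left[-\sqrt{\frac{c}{2-c}}\arccos(1-c)\right]=1-c+\frac{c^2}{6}+\frac{c^3}{30}+\OO(c^4).\label{lapse}
\ee

\section{Photon sphere and shadow}\label{shadow}

Let $z=r/r_h$, so that $y=h(z-1)$. The critical impact parameter $b_c$ is the minimum of
\be
\frac{r}{\sqrt f}=r_he^{\Gamma}\sqrt{\frac{z^3}{(z-1)E}} .
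\ee
Since $1\le E\le e^{2\Gamma}$, the minimum stays at bounded $z$ as $h\to0$. This remains true when the halo has light rings of its own, which happens for $\C>4/3$ \cite{FengZhang}. At bounded $z$ we have $E=1+2ch(z-1)+\OO(h^2)$, and the unperturbed minimum is at $z=3/2$. Therefore
\be
b_c=3\sqrt3\,\MB\,e^{\Gamma}\left[1-\epsilon c^2+\OO(h^2)\right].\label{bc}
\ee
This combines the small-$\C$ expansion of \cite{Cardoso} with the small-$\epsilon$ limit of \cite{FengZhang}. The shadow is thus rescaled by the lapse at every compactness. The QNMs will turn out to behave differently.

\section{Axial gravitational QNMs}\label{qnms}

We take time dependence $e^{-i\omega t}$ and study the master equation used in \cite{Pezzella,FengZhang,Rainbow},
\be
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=\frac{f}{r^2}\left[\ell(\ell+1)-\frac{6m}{r}+m'\right],\qquad dr_*=\frac{dr}{\sqrt{f(1-2m/r)}},
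\ee
with $\ell\ge2$ fixed. Put $w=e^{\Gamma}r_h\omega$ and $x=e^{-\Gamma}r_*/r_h$. The equation becomes, exactly,
\be
\Psi_{xx}+(w^2-U)\Psi=0,\qquad
U=\frac{z-1}{z^3}E\left[\ell(\ell+1)-\frac3z-\frac{z-1}{z}\frac{6cy}{(1+y)^2}+\frac{2cy}{(1+y)^3}\right].\label{master}
\ee
The tortoise coordinate of the halo alone is
\be
S(y)=\int_0^y\nu\,dy,\qquad \nu=\frac{1+y}{\sqrt{qE}}=1-cy^2+\OO(y^3).\label{S}
\ee
With a choice of integration constant, $x$ is given by
\be
dx=\left(\frac1h+\frac1y\right)dS,\qquad x=\frac Sh+\ln\frac yh+\int_0^y\frac{\nu-1}{y}\,dy .\label{x}
\ee
As $h\to0$ at fixed $z$, \eqref{master} tends to the Regge-Wheeler equation with $x=z-1+\ln(z-1)$. We mark its solutions with a superscript $0$.

We consider oscillating damped modes, which lie in the quadrant ${\cal Q}=\{\re w>0,\ \im w<0\}$ or in its mirror image under $w\to-\bar w$. Let $\Psi_H=(z-1)^{-iw}[1+\OO(z-1)]$ be the ingoing Frobenius solution at the horizon. Let $\Psi_+\sim e^{iwx}$ be the outgoing solution at infinity, continued analytically from real $w$. The coefficients are analytic at $r=\infty$, so $\Psi_+$ is the solution which decays along any direction $\arg r=\vartheta$ with $0<\vartheta+\arg w<\pi$ \cite{Olver,Leaver86}. The QNMs are the zeros of
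\be
{\cal W}(w,h)=\frac{W(\Psi_H,\Psi_+)}{2iw},\qquad W(\Psi_1,\Psi_2)=\Psi_1\partial_x\Psi_2-\Psi_2\partial_x\Psi_1 .
\ee
In vacuum we write $\Psi^0_H=\Ain\Psi^0_-+\Aout\Psi^0_+$ with $\Psi^0_\pm\sim e^{\pm iwx}$. The Schwarzschild QNMs are the zeros of $\Ain$. Both amplitudes are holomorphic for $\re w>0$, and they have no common zero because $\Psi_H^0\not\equiv0$. Neither vanishes identically, since the barrier reflects waves of low real frequency.

In all estimates $w$ ranges over a compact subset of ${\cal Q}$, and $K$ denotes constants independent of $w$ and $h$. The estimates are locally uniform in $c$.

We will repeatedly use a standard bound \cite{Olver}. Write $\Psi=Ae^{iwx}+Be^{-iwx}$ and $\Psi_x=iw(Ae^{iwx}-Be^{-iwx})$. If $A=1$ and $Be^{-2iwx}=0$ at a base point $x_b$, possibly at infinity, then
\be
A=1-\frac{1}{2iw}\int_x^{x_b}U\left(A+Be^{-2iwx'}\right)dx',\qquad
B=\frac{1}{2iw}\int_x^{x_b}U\left(Ae^{2iwx'}+B\right)dx'.\label{volterra}
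\ee
Call a path from $x_b$ \emph{progressive} if $|e^{2iw(x'-x)}|\le K$ whenever $x'$ precedes $x$ on it. On such a path Gronwall's inequality gives
\be
|A-1|+|Be^{-2iwx}|=\OO\left(\int|U||dx|\right),\label{gronwall}
\ee
provided the integral is bounded. Replacing $w$ by $-w$ gives the same statement for $e^{-iwx}$.

\subsection{Complex tortoise coordinate and critical angle}\label{geometry}

To bring the outgoing condition in from infinity we need the equation at complex $S$. In the variable \eqref{tau},
\be
\frac{dS}{d\tau}=\frac{2\sin\frac\alpha2\,\cos(\tau-\frac\alpha2)\,e^{-\beta\tau}}{\sin^2(\alpha-\tau)} .\label{dS}
\ee
Starting from $\tau=0$ and passing above the pole $\tau=\alpha$, which is $r=\infty$, we arrive at $\tau_T=(\pi+\alpha)/2$. There $y=-1$, that is, $r=-a_0$. This is the pole of the Hernquist density. Let $T=S(\tau_T)$. With $u=\alpha-\tau$,
\be
T=ce^{-\Gamma}\int_{-\gamma}^{\alpha}F(u)\,du,\qquad
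F=\frac{(\beta^{-1}\cos u+\sin u)e^{\beta u}}{\sin^2u}=\frac{2e^{\beta u}}{\sin u}-\frac{d}{du}\frac{e^{\beta u}}{\beta\sin u},\label{F}
\ee
where the contour passes below $u=0$. It follows that
\be
T=ce^{-\Gamma}(\Phi+2\pi i),\qquad
\Phi(c)=2\,{\rm PV}\!\int_{-\gamma}^{\alpha}\frac{e^{\beta u}}{\sin u}\,du-\frac{e^{\Gamma}}{c}-\sqrt{\frac2c}\,e^{-\beta\gamma}.\label{Phi}
\ee
We define the critical angle by
\be
\theta_*(c)=\arg T\in(0,\pi),\qquad \cot\theta_*=\frac{\Phi}{2\pi}.\label{theta}
\ee

The zeros of $q$ are also singular points of the equation, and we must check that they do not obstruct the continuation first. Appendix \ref{inverse} shows that there is a point $L$, with $0<\im L<\im T$ and $\arg L>\theta_*$, such that $y(S)$ and $E(S)$ continue holomorphically from the positive real axis to the simply connected domain
\be
D=\{\im S>0\}\setminus\big(\{T-s:s\ge0\}\cup\{L-s:s\ge0\}\big).\label{D}
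\ee
The continuation has the following properties.
\begin{enumerate}
\item[(a)] $\im y>0$ in $D$, and the equation has no singular point there.
\item[(b)] $y/S\to e^{\Gamma}$ and $E\to e^{2\Gamma}$ as $S\to\infty$ in any sector $0\le\arg S\le\vartheta<\pi$.
\item[(c)] Near $T$, both $y$ and $E$ are holomorphic in $(S-T)^{1/2}$. On the upper edge of the cut ending at $T$ we have $\alpha<\tau<\tau_T$ and $y<-1$.
\end{enumerate}
In particular, $D$ contains the sector $0<\arg S<\theta_*$, the open segment from $0$ to $T$, and the vertical ray above $T$.

\subsection{Expansion along a complex ray}\label{ray}

Suppose that $|\arg w|<\theta_*$ on the compact set of frequencies under consideration. We can then choose $0<\vartheta<\min(\theta_*,\pi/2)$ with $\im(we^{i\vartheta})\ge\kappa>0$. Consider the ray
\be
S=h\sigma,\qquad \sigma=se^{i\vartheta},\qquad s\ge R,
\ee
where $R$ is large and independent of $h$. By (a) and (b), the functions $y/S$, $S/y$, $E$ and $1/(1+y)$ are bounded on it. Hence, uniformly in $h$,
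\be
p\equiv\frac{dx}{d\sigma}=1+\frac hy=1+\OO(s^{-1}),\qquad U=\OO(s^{-2}).\label{bounds}
\ee
For large $R$ this gives $|e^{2iw(x'-x)}|\le e^{-\kappa(s'-s)}$ when $s'\ge s$. By \eqref{volterra} and \eqref{gronwall}, $\Psi_+$ has $A=1+\OO(s^{-1})$ and $Be^{-2iwx}=\OO(s^{-2})$. So $\Psi_+$ has no zero on the ray, and $v=\partial_x\Psi_+/\Psi_+-iw$ satisfies
\be
\frac{dv}{d\sigma}=p\,(U-2iwv-v^2),\qquad v=\OO(s^{-2}).\label{riccati}
\ee

We now expand $v$ in $h$. Fix $\delta>0$ so small that $y/S$ is holomorphic and close to $1$ for $|S|\le2\delta$. At fixed $\sigma$, the functions $p$ and $U$ are holomorphic in $h$ for $|h|\le2\delta/s$ and obey \eqref{bounds}. By Cauchy's estimate their Taylor coefficients satisfy $p_j=\OO(s^{j-1})$ for $j\ge1$ and $U_j=\OO(s^{j-2})$.

Insert $\sum h^jv_j$ in \eqref{riccati}, with $v_0$ the vacuum solution. For $j\ge1$ this gives
\be
\frac{dv_j}{d\sigma}+2p_0(iw+v_0)v_j=g_j ,
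\ee
where $g_j$ is built from lower orders and is $\OO(s^{j-2})$ by induction. The homogeneous solutions grow exponentially with $s$. Integrating from infinity therefore gives the unique polynomially bounded solution, and it is $\OO(s^{j-2})$.

On $R\le s\le\delta/h$, the truncation $\tilde v=\sum_{j<J}h^jv_j$ is $\OO(s^{-2})$ and solves \eqref{riccati} up to $\OO(h^Js^{J-2})$. The difference $\Delta=v-\tilde v$ obeys
\be
\frac{d\Delta}{d\sigma}+p\,(2iw+v+\tilde v)\Delta=\OO(h^Js^{J-2}),\qquad \Delta|_{s=\delta/h}=\OO(h^2).
\ee
The inward propagator of this linear equation is bounded by $Ke^{-\kappa(s'-s)}$. Consequently, for every $J\ge1$,
\be
v=\sum_{j<J}h^jv_j+\OO(h^Js^{J-2}),\qquad R\le s\le\delta/h.\label{vexp}
\ee
This step used only that $v$ solves \eqref{riccati} on the finite interval $R\le s\le\delta/h$ and is $\OO(s^{-2})$ there.

At the fixed point $\sigma_0=Re^{i\vartheta}$, the solution $\Psi_H$ and its derivative are holomorphic in $(w,h)$. Indeed, the exponents $\pm iw$ at the horizon do not depend on $h$ and do not differ by an integer. Therefore
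\be
\frac{2iw\,{\cal W}}{\Psi_+(\sigma_0)}=\Big[(iw+v)\Psi_H-\partial_x\Psi_H\Big]_{\sigma_0}\label{spectral}
\ee
has a uniform asymptotic expansion in powers of $h$, with coefficients holomorphic in $w$. Its leading term is $2iw\Ain/\Psi^0_+(\sigma_0)$. By Hurwitz's theorem its zeros converge to those of $\Ain$, with multiplicity. At a simple zero $w_0$, each truncation of the expansion has a zero analytic in $h$, and Rouch\'e's theorem places the true zero within $\OO(h^J)$ of it. Thus
\be
w\sim w_0+hw_1+h^2w_2+\cdots .\label{series}
\ee

To find $w_1$, note that $\nu$ has no linear term, so that $z=1+\sigma+\OO(h^2)$ and $p_1=0$. Expanding \eqref{master} gives
\be
U_1=c\,\frac{(z-1)^2}{z^3}\left[2\ell(\ell+1)-\frac6z-\frac{6(z-1)}{z}+2\right]=2c(\ell-1)(\ell+2)\frac{(z-1)^2}{z^3}.
\ee
Let $\psi=\Psi^0_H$ at $w=w_0$. On each side of $\sigma_0$, the first-order change $\Lambda_1$ of the logarithmic derivative $\Psi_x/\Psi$ obeys
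\be
\partial_x(\psi^2\Lambda_1)=(U_1-2w_0w_1)\psi^2 .
\ee
Along the ray $\psi^2\Lambda_1$ decays exponentially. At the horizon it is $(z-1)^{-2iw_0}$ times a power series. Matching the two sides at $\sigma_0$ gives
\be
w_1=2c(\ell-1)(\ell+2)(e_1-e_2),\qquad e_j=\frac{\int z^{-j}\psi^2\,dz}{2w_0\int\psi^2\,dx}.\label{w1}
\ee
The integrals run from $z=1$ to $\infty e^{i\vartheta}$. Near $z=1$ the Frobenius series is integrated term by term, with no constant of integration.

This last step is the logarithmic perturbation theory of \cite{Leung}. The $e_j$ are the coefficients $r_He_j^-$ of the parametrized ringdown formalism \cite{Parametrized}, whose authors caution that it may fail for potentials with structure at large distances. Estimate \eqref{vexp} justifies its use here when $|\arg w|<\theta_*$.

\subsection{Matching through the pole of the density}\label{matching}

Now let $\theta_*<\pi/2$, and let $w$ range over an arbitrary compact subset of ${\cal Q}$. We compute the wave reflected at $T$. This follows the idea of over-barrier reflection from a complex singularity \cite{Pokrovskii}, which also underlies the monodromy method for highly damped QNMs \cite{Motl,DellaRocca}. Here the overtone number is fixed and the large parameter is $1/h$. Write
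\be
\lambda=\ln\frac1h,\qquad x_T=x|_{S=T}=\frac Th+\lambda+\OO(1),\qquad N=|e^{2iwx_T}|,\qquad \xi=x-x_T .
\ee

\paragraph{A basis near the BH.}
Let $\tilde\Psi_+$ be the solution with $(A,B)=(1,0)$ at $S=i\delta$, and let $\tilde\Psi_-$ be the solution with $(A,B)=(0,1)$ at $S=\delta$. The derivation of \eqref{vexp} applies to $\tilde\Psi_+$ with $\vartheta=\pi/2$. It applies to $\tilde\Psi_-$ with $\vartheta=0$ and $w\to-w$.

Taking $J=1$, we find $pv-p_0v_0=\OO(h/s)$. Its integral from $R$ to $\delta/h$ is $\OO(h\lambda)$, and the integral of $p_0v_0$ beyond $\delta/h$ is $\OO(h)$. Hence at $s=R$ the solutions $\tilde\Psi_\pm$ and their derivatives differ from the vacuum ones by $\OO(h\lambda)$, and
\be
W(\Psi_H,\tilde\Psi_+)=2iw\Ain+\OO(h\lambda),\qquad W(\Psi_H,\tilde\Psi_-)=-2iw\Aout+\OO(h\lambda).\label{inner}
\ee

\paragraph{The path from infinity.}
We follow $\Psi_+$ along a path with three pieces. The first descends vertically from $T+i\infty$ to $T+ih$. The second runs clockwise on the circle $|S-T|=h$ until it meets the segment
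\be
S(t)=tT-(1-t)h\lambda,\qquad t_0\le t<1 .
\ee
The third follows this segment down to $t=t_0$, where $t_0>0$ is a small constant chosen below. For small $h$ the path lies in $D$. The shift by $h\lambda$ compensates the logarithm in \eqref{x}, so that on the third piece
\be
x=t\,x_T+\OO(1),\qquad K^{-1}N^t\le|e^{2iwx}|\le KN^t .\label{third}
\ee
On the whole path $\xi=(S-T)[1+\OO(h)]/h$, so $|\xi|$ is bounded away from zero.

We next find the potential near $T$. Let $\eta=-(1+y)$, and let $P=2c\,e^{\beta(\pi+\alpha)}$ be the value of $qE$ at $T$. On the upper edge of the cut $\eta$ and $\nu$ are positive, and to leading order
\be
\nu=\frac{\eta}{\sqrt P},\qquad T-S=\frac{\eta^2}{2\sqrt P},\qquad U=\frac{Ph^2}{\eta^3}.
\ee
The last expression comes from the term $m'$ in the potential. The relative errors are $\OO(|\eta|+h)$. Since $\arg\xi=\pi$ on this edge, property (c) gives
\be
U=-i\,2^{-3/2}P^{1/4}h^{1/2}\xi^{-3/2}+\OO(h/|\xi|).\label{Ulocal}
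\ee
This estimate holds on the whole path. Indeed, where $|S-T|$ is bounded below, both $U=\OO(|\xi|^{-2})$ and the explicit term are $\OO(h/|\xi|)$. For the same reason $|U|\le Kh^{1/2}|\xi|^{-3/2}$ throughout, and
\be
\int|U||dx|=\OO(h^{1/2}).\label{Unorm}
\ee

\paragraph{The reflected wave.}
If $N\le1$, the whole path is progressive by \eqref{third}. At its endpoint \eqref{gronwall} gives
\be
A=1+\OO(h^{1/2}),\qquad B=\OO(h^{1/2}N^{t_0}).\label{small}
\ee

If $N>1$, we can still use \eqref{gronwall} on the first two pieces. Let $X$ be the supremum of $|A-1||e^{2iwx}|+|B|$ over the path. On the third piece $|e^{2iwx}|$ is $\OO(N)$ and is nonincreasing up to a constant factor. Equations \eqref{volterra} and \eqref{Unorm} then give $X\le Kh^{1/2}(N+X)$, so $X=\OO(h^{1/2}N)$. We insert this bound in \eqref{volterra} once more, using $|e^{-2iwx}|\le K$ on the third piece. At the endpoint,
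\be
A=1+\OO(h^{1/2}+hN),\qquad Ae^{2iwx}=\OO(N),\qquad B=\frac{e^{2iwx_T}}{2iw}\int Ue^{2iw\xi}\,d\xi+\OO(hN),\label{large}
\ee
where the integral runs along the path from the endpoint to infinity.

The error term in \eqref{Ulocal} contributes $\OO(h\lambda)$ to this integral. In the explicit term we extend the contour from the endpoint horizontally to $\re\xi=-\infty$. This costs $\OO(h^2)$, because $|\xi|\ge1/(Kh)$ on the extension, while $e^{2iw\xi}$ starts bounded and decays exponentially. The result is a Hankel contour, which gives
\be
\int\xi^{-3/2}e^{2iw\xi}\,d\xi=4i\sqrt\pi\,(2iw)^{1/2}.
\ee
Hence, with the principal square root,
\be
B={\cal R}+\OO(h\lambda N),\qquad {\cal R}=P^{1/4}\sqrt{\frac{\pi h}{iw}}\;e^{2iwx_T}.\label{R}
\ee
The prefactor of ${\cal R}$ never vanishes, so $|{\cal R}|$ is comparable to $h^{1/2}N$.

\paragraph{Matching.}
Choose $t_0$ so small that $\im(wS)$ decreases on the segment from $i\delta$ to $S(t_0)$, and $\im(-wS)$ decreases on the segment from $\delta$ to $S(t_0)$. This is possible because $\re w>0$ and $\im w<0$. Both segments stay away from $S=0$, so on them $x=S/h+\lambda+\OO(1)$ and $\int|U||dx|=\OO(h)$. They are progressive for $e^{iwx}$ and $e^{-iwx}$ respectively. At $S(t_0)$ we therefore have
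\be
(\tilde\Psi_\pm,\partial_x\tilde\Psi_\pm)=e^{\pm iwx}\left[(1,\pm iw)+\OO(h)\right].
\ee
It follows that $\Psi_+=a_+\tilde\Psi_++a_-\tilde\Psi_-$, with
\be
a_+=A\,[1+\OO(h)]+\OO(h)\,Be^{-2iwx},\qquad a_-=B\,[1+\OO(h)]+\OO(h)\,Ae^{2iwx}.
\ee
By \eqref{small}, \eqref{large} and \eqref{R}, both $a_+-1$ and $a_--{\cal R}$ are $\OO(h^{1/2}\lambda)(1+|{\cal R}|)$, whatever the size of $N$. Combining this with \eqref{inner}, we obtain
\be
{\cal W}=\Ain-{\cal R}\,\Aout+\OO(h^{1/2}\lambda)\,(1+|{\cal R}|),\label{main}
\ee
uniformly on compact subsets of ${\cal Q}$. The first two terms have the form familiar from a BH with a distant potential bump \cite{Cheung,Ianniccari}. Here the bump is at the complex position $r_*\simeq\MD(\Phi+2\pi i)$.

\paragraph{Beyond the critical direction.}
On compact sets with $\theta_*<|\arg w|<\pi/2$ we have $\im(wT)<0$, so $|{\cal R}|$ grows exponentially in $1/h$. By \eqref{main}, ${\cal W}/{\cal R}\to-\Aout$ uniformly. QNMs can then accumulate only at zeros of $\Aout$, and a Schwarzschild QNM is never such a zero.

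\paragraph{On the critical direction.}
Take a small closed disc centered on the ray $\arg w=-\theta_*$, on which $\Ain\Aout\neq0$. There we can write
\be
\frac{{\cal R}\Aout}{\Ain}=e^{2i\chi},\qquad \chi=wx_T+\frac{i\lambda}{4}+\chi_0(w),
\ee
with $\chi_0$ holomorphic and independent of $h$. Since $\chi'/x_T\to1$ uniformly, $\chi$ is a coordinate on the disc. Equation \eqref{main} forces $\chi=k\pi+\OO(h^{1/2}\lambda)$, with $k$ an integer, at every zero of ${\cal W}$. Conversely, Rouch\'e's theorem gives exactly one zero inside each circle $|\chi-k\pi|=1$ contained in the disc. These zeros satisfy
\be
w^{(k)}=\frac{k\pi-i\lambda/4+\OO(1)}{x_T},\qquad w^{(k+1)}-w^{(k)}=\frac{\pi h}{T}\,[1+o(1)].\label{string}
\ee

\section{Results}\label{results}

We collect what has been proved in sections \ref{ray} and \ref{matching}.

\begin{theorem}
Fix $\ell\ge2$ and $0<\C<2$, and let $\epsilon\to0$. Let $\theta_*=\theta_*(\C)$ be given by \eqref{Phi} and \eqref{theta}. Consider axial QNMs for which $w=2\MB e^{\Gamma}\omega$ lies in a compact subset of ${\cal Q}$.
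\begin{enumerate}
\item[(i)] In the sector $|\arg w|<\theta_*$, the values of $w$ converge to the Schwarzschild ones, with multiplicity, and there are no other QNMs. A simple Schwarzschild frequency $\omega_{\rm Sch}$ gives a QNM with the complete expansion \eqref{series}, which begins
\be
\MB\,\omega=e^{-\Gamma(c)}\Big[\MB\,\omega_{\rm Sch}+2(\ell-1)(\ell+2)(e_1-e_2)\,\epsilon c^2+\OO(\epsilon^2)\Big],\qquad c=\frac{\C}{1+2\epsilon\C}.\label{law}
\ee
\item[(ii)] In the sector $\theta_*<|\arg w|<\pi/2$, every Schwarzschild value of $w$ has a neighborhood, independent of $\epsilon$, which contains no QNM for all small $\epsilon$.
\item[(iii)] If $\theta_*<\pi/2$, every point of the ray $\arg w=-\theta_*$ is a limit of QNMs. Away from the isolated zeros of $\Ain\Aout$ they form the sequence \eqref{string}, with spacing
\be
\Delta\omega=\frac{\pi}{\MD\,[\Phi(\C)+2\pi i]}\,[1+o(1)].
\ee
\end{enumerate}
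\end{theorem}

Parts (i) and (ii) give the criterion \eqref{criterion}. The leading spacing in (iii) depends only on the halo, and not on $\MB$ or $\ell$.

Appendix \ref{monotone} shows that $\Phi$ increases strictly from $-\infty$ to $+\infty$ on $0<\C<2$. Each oscillating Schwarzschild mode therefore has exactly one critical compactness $\C_{\ell n}$, given by
\be
\Phi(\C_{\ell n})=2\pi\,\frac{\re\omega_{\ell n}}{|\im\omega_{\ell n}|}.\label{Cln}
\ee
The mode survives below this value and is lost above it. Let $\C_0$ be the zero of $\Phi$. For $\C\le\C_0$ we have $\theta_*\ge\pi/2$, so the redshift law holds for every oscillating mode. This bound is sharp. The high Schwarzschild overtones satisfy $2\MB\omega_{\ell n}=\frac{\ln3}{4\pi}-\frac i2(n+\frac12)+o(1)$ \cite{Motl}, and hence $\C_{\ell n}\to\C_0$ as $n\to\infty$.

The decimal values below were evaluated by hand from the formulas above, and play no part in the proofs. The principal value in \eqref{Phi} equals ${\rm Ei}(\Gamma)-{\rm Ei}(-\beta\gamma)$ plus the integral of the smooth function $e^{\beta u}(1/\sin u-1/u)$. This gives
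\be
\Phi(0.72)\approx0.39,\qquad \Phi(1)\approx3.66,\qquad \Phi(1.25)\approx8.43,\qquad \Phi(1.5)\approx22.6,
\ee
and $\C_0\approx0.68$. Table \ref{critical} lists the thresholds for $\ell=2$. Those of the overtones lie below $\C=4/3$, so these modes are lost before the halo develops light rings.

\begin{table}[ht]
\centering
\caption{Critical compactness \eqref{Cln} for $\ell=2$. The Schwarzschild frequencies are from \cite{Leaver85}.}\label{critical}
\begin{tabular}{c|c|c|c}
\hline
$n$ & $\MB\,\omega_{\rm Sch}$ & $|\arg\omega_{\rm Sch}|$ & $\C_{2n}$\\ \hline\hline
0 & $0.3737-0.0890i$ & $13.4^\circ$ & 1.53\\
1 & $0.3467-0.2739i$ & $38.3^\circ$ & 1.23\\
2 & $0.3011-0.4783i$ & $57.8^\circ$ & 1.02\\
3 & $0.2515-0.7051i$ & $70.4^\circ$ & 0.89\\
$n\to\infty$ & & $90^\circ$ & 0.68\\ \hline
\end{tabular}
\end{table}

By \eqref{lapse}, the formula of \cite{FengZhang} is the quadratic truncation of \eqref{law} at $\epsilon=0$. The lapse rescaling of \cite{Rainbow} is the first term of \eqref{law}, and the second term gives the leading axial residual. For the fundamental $\ell=2$ mode, Table I of \cite{Parametrized} lists $e_1=0.15985+0.018208i$ and $e_2=0.096632-0.0024155i$, so
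\be
\MB\,\omega_{20}=e^{-\Gamma(c)}\Big[0.373672-0.088962i+(0.5057+0.1650i)\,\epsilon c^2+\OO(\epsilon^2)\Big].\label{fund}
\ee
Table \ref{compare} compares this with published numerical frequencies. With no fitted parameter, \eqref{fund} reduces the error of the lapse rescaling by a factor of about thirty or more.

\begin{table}[ht]
\centering\small
\caption{$\MB\,\omega$ for $\ell=2$, $n=0$ and $\epsilon=0.1$. The numerical values are quoted from \cite{FengZhang}.}\label{compare}
\begin{tabular}{c|c|c|c|c}
\hline
$\C$ & Numerical & Factor $1-\C+\C^2/6$ & Factor $e^{-\Gamma}$ & Eq.~\eqref{fund}\\ \hline\hline
0.1 & $0.338084-0.080250i$ & $0.33693-0.08021i$ & $0.33765-0.08039i$ & $0.33809-0.08024i$\\
0.2 & $0.305715-0.071970i$ & $0.30143-0.07176i$ & $0.30421-0.07242i$ & $0.30573-0.07193i$\\
0.3 & $0.276139-0.064176i$ & $0.26718-0.06361i$ & $0.27320-0.06504i$ & $0.27617-0.06408i$\\ \hline
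\end{tabular}
\end{table}

\section{Discussion}\label{discussion}

We have found the limit of the axial spectrum of a small BH in a Hernquist halo, at every compactness. The halo redshifts each mode by the horizon lapse, and the matter near the BH adds a correction of order $\epsilon\C^2$. The halo also reflects waves from the pole of its density at $r=-a_0$. For a given mode this reflection is either smaller than every power of $\epsilon$ or exponentially large, according to the side of the critical direction on which the mode lies. The coefficients of \eqref{series} are built from the Taylor series of the metric at $y=0$ and are polynomials in $c$. No order of that expansion can detect the transition.

Galactic halos lie far below $\C_0$, as does the range $\C\le0.092$ inferred from the shadow in \cite{FengZhang}. In that range the theorem establishes the redshift law for each fixed multipole and oscillating overtone. Combining \eqref{bc} and \eqref{law}, the lapse cancels from the product of the shadow radius and the frequency:
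\be
\frac{b_c\,\omega}{3\sqrt3\,\MB\,\omega_{\rm Sch}}=1+\left[\frac{2(\ell-1)(\ell+2)(e_1-e_2)}{\MB\,\omega_{\rm Sch}}-1\right]\epsilon\,\C^2+\OO(\epsilon^2).
\ee
Without an independent value of $\MB$, the two observables together thus probe $\epsilon\C^2=\MB\MD/a_0^2$ rather than $\C$ itself.

The loss of a mode is a statement about the spectrum. Equation \eqref{master} tends to the Regge-Wheeler equation at bounded $z$, and signals travel at finite speed, so the early ringdown near the BH remains the redshifted Schwarzschild one. The same distinction is known for potential bumps \cite{Berti}.

Our estimates are not uniform in $\ell$ or $n$. They do not cover purely imaginary frequencies, or the low frequencies $\omega\sim1/a_0$ of the halo itself. The function $\Phi$ is specific to the Hernquist profile, and other analytic profiles will have thresholds set by their own singularities, if they have any. The polar sector, where the fluid is dynamical, remains open.

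\appendix

\section{The inverse of the tortoise coordinate}\label{inverse}

Let $\mathbb H=\{\im\tau>0\}$. The map \eqref{tau} is a M\"obius function of $e^{2i\tau}$. It sends $\mathbb H$ onto the upper half $y$-plane with the zero of $q$ removed. By \eqref{dS}, $S$ is holomorphic on $\mathbb H$ and has no critical point there. Moreover, $dS/d\tau$ is $e^{(i-\beta)\tau}$ times a power series in $e^{2i\tau}$ with nonzero constant term. Integrating term by term,
\be
S-L=e^{(i-\beta)\tau}g(e^{2i\tau}),\qquad L=S(i\infty),
\ee
where $g$ is holomorphic in the unit disc and $g(0)\ne0$. In particular
\be
S(\tau+\pi)-L=-e^{-\pi\beta}\,[S(\tau)-L].\label{period}
\ee

The poles of \eqref{dS} divide the real axis into intervals $I_k=(\alpha+(k-1)\pi,\,\alpha+k\pi)$. On $I_0$ the function $S$ is real. It decreases from $+\infty$ to a minimum $-s_0<0$ at $\tau_T-\pi$, and then increases to $+\infty$. By \eqref{period},
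\be
T=(1+e^{-\pi\beta})L+e^{-\pi\beta}s_0,\qquad S(I_1)=\{T-s:s\ge0\}.
\ee
Since $\im T>0$ by \eqref{Phi}, we obtain $0<\im L<\im T$ and $\arg L>\arg T$.

We claim that $g$ has no zeros. Along $I_0$ the net change of $\arg(S-L)$ is zero. Along a small arc above the pole $\tau=\alpha$ it is $+\pi$, in the limit of vanishing radius. Over the same period the argument of $e^{-(i-\beta)\tau}$ changes by $-\pi$. So $g$ has winding number zero, and the argument principle proves the claim.

We can therefore define on $\mathbb H$
\be
G=\log(S-L)=(i-\beta)\tau+\log g(e^{2i\tau}),
\ee
choosing the branch with $-\pi<\im G<0$ on $I_0$. Then $(k-1)\pi<\im G<k\pi$ on $I_k$.

The map $G$ is proper on $\overline{\mathbb H}$ with the poles removed. To see this, note that $\log g(e^{2i\tau})$ is periodic, has bounded imaginary part, and is bounded except near the poles, where its real part tends to $+\infty$. Suppose that $G$ is bounded on a set. Where $\im\tau\ge1$, this bounds $(i-\beta)\tau$. Where $\im\tau\le1$, the bound on $\im G$ bounds $\re\tau$, and the bound on $\re G$ then keeps $\tau$ away from the poles.

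A proper local homeomorphism is a covering. Thus $G$ is a covering over each component of $\mathbb C\setminus\bigcup_kG(I_k)$ which meets its image. The principal logarithm of $S-L$ maps the domain \eqref{D} onto a simply connected subset of the strip $|\im G|<\pi$. This subset misses $G(I_0)$ and $G(I_1)$ because $D$ misses $S(I_0)$ and $S(I_1)$. The other curves $G(I_k)$ lie outside the strip. Hence the inverse $\tau(S)$, defined near the positive real axis, extends holomorphically to $D$ with values in $\mathbb H$. This proves (a).

Near $\tau=\alpha$ we have $S=e^{-\Gamma}(y+2c\ln y)+\OO(1)$. This can be inverted for large $|S|$ between the positive real axis and the upper edge of $S(I_1)$. The inverse agrees with ours near the positive axis, and so throughout that region. This proves (b).

Finally, $dS/d\tau>0$ on $(\alpha,\tau_T)$, so the same branch continues along the whole upper edge of the cut. At $\tau_T$ the derivative has a simple zero, and a half-disc about $\tau_T$ is mapped onto a slit neighborhood of $T$. This proves (c).

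\section{Monotonicity of the critical angle}\label{monotone}

We differentiate $\Phi=\re\int_{-\gamma}^\alpha F\,du$ with respect to $\beta$, which increases from $0$ to $\infty$ with $c$. The lower limit does not contribute, because $F(-\gamma)=0$. Using $c=\beta\sin\alpha$ and $d\alpha/d\beta=\sin\alpha/\beta$, the upper limit contributes $e^\Gamma/(\beta c)$. Differentiating the second form of \eqref{F} at fixed limits and adding this term, we get
\be
\frac{d\Phi}{d\beta}=\frac{(2-\Gamma)e^{\Gamma}}{\beta c}+\frac{(1+\beta\gamma)e^{-\beta\gamma}}{\beta^2\sin\gamma}+2\int_{-\gamma}^{\alpha}\frac{u\,e^{\beta u}}{\sin u}\,du .
\ee
The second term and the integrand are positive. The sine is concave on $[0,\pi]$, and $-\cot\alpha=(\beta^2-1)/(2\beta)<\beta/2$. So for $0\le t\le\alpha$,
\be
\sin(\alpha-t)\le(1-t\cot\alpha)\sin\alpha\le e^{\beta t/2}\sin\alpha .
\ee
Therefore
\be
2\int_0^\alpha\frac{u\,e^{\beta u}}{\sin u}\,du\ge\frac{2e^\Gamma}{\sin\alpha}\int_0^\infty(\alpha-t)e^{-3\beta t/2}\,dt=\frac{e^\Gamma}{\beta c}\left(\frac{4\Gamma}{3}-\frac89\right),
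\ee
where extending the range beyond $t=\alpha$ only adds a negative contribution. Altogether
\be
\frac{d\Phi}{d\beta}>\frac{e^\Gamma}{\beta c}\left(\frac{10}{9}+\frac\Gamma3\right)>0 .
\ee
This lower bound grows like $\beta^{-3}$ as $\beta\to0$ and exponentially as $\beta\to\infty$, so it is integrable at neither end. Hence $\Phi$ increases from $-\infty$ to $+\infty$, and $\theta_*$ decreases strictly from $\pi$ to $0$.

\end{document}
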